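# Bogoliubov frequencies of a trapped condensate at arbitrary strength of the non-Hermitian skin effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** An imaginary gauge field $\beta$ produces the non-Hermitian skin effect in a trapped Bose–Einstein condensate. Recent mean-field numerics indicate that it also shifts the dipole frequency, by an amount that grows with $\beta$. Here, we treat this problem analytically for a one-dimensional harmonic trap. An exact operator identity shows that the dipole frequency lies strictly above the trap frequency for every repulsive coupling $g$ and every $\beta\neq0$. We then derive the leading behaviour of each Bogoliubov frequency in every limit in which $g$ or $\beta$ is large. At fixed $\beta$, the frequencies diverge as $g^{1/6}$ and merge into doublets. Hydrodynamics fails at $\beta\sim g^{1/9}$, beyond which the frequencies saturate at order $g^{2/9}$ and are given by zeros of the Airy function. The shift then collapses at a critical field $\beta_c=(3g)^{1/3}$. At this field the dipole frequency tends to twice the trap frequency, and above it Kohn's value is recovered. The collapse is caused by a sharp front in the condensate, which acts on the excitations as a hard wall.

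*Introduction.—* A constant imaginary vector potential pushes the eigenstates of a confined particle to one side while leaving their energies unchanged [1]. This non-Hermitian skin effect (NHSE) has become accessible in interacting systems. An imaginary gauge field has been realised in an atomic condensate, where repulsion was found to suppress the localisation [2], and nonlinear skin modes have been analysed on lattices [3]. The dipole oscillation is a natural probe of such systems, because Kohn's theorem fixes its frequency in a Hermitian harmonic trap [4]. This protection can be lost through an inhomogeneous scattering length [5] or a gain–loss gradient [6], both of which were found to lower the frequency.

Panu *et al.* [7] recently studied the Bogoliubov modes of a trapped condensate in an imaginary gauge field. By numerical diagonalisation they found a dipole shift that increases with the field and survives in the Thomas–Fermi (TF) regime. They also formally derived a hydrodynamic equation for the modes, and showed that a biorthogonal second-quantised theory gives no shift. Their analysis does not establish the sign of the shift for general parameters, its size at strong coupling, or the range in which hydrodynamics applies.

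Here, we settle these three questions for repulsive interactions. We first turn Kohn's theorem into a strict inequality. We then obtain the strong-coupling spectrum over the entire range of gauge fields, starting from the full Bogoliubov–de Gennes (BdG) equations and without assuming the TF approximation. The shift turns out to be unbounded in the coupling and non-monotonic in the field. Proofs are given in the Supplemental Material (SM).

*Model.—* In oscillator units, the Gross–Pitaevskii equation of Ref. [7] is

$$i\partial_t\Phi=\Big[-\tfrac12(\partial_x-\beta)^2+V+g|\Phi|^2\Big]\Phi,\qquad V=\tfrac12x^2 .\tag{1}$$

We take $g>0$ and, by reflection, $\beta\ge0$. There is exactly one stationary state $\Phi(x)e^{-i\mu t}$ with $\Phi>0$ and $\int\Phi^2dx=1$ (SM, Sec. A). We write $n=g\Phi^2$, so that $\int n\,dx=g$. The function $\psi=e^{-\beta x}\Phi$ obeys

$$\psi''=2U\psi,\qquad U=V+n-\mu .\tag{2}$$

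As noted in Ref. [2], this describes a Hermitian condensate with the inhomogeneous coupling $ge^{2\beta x}$.

*Mean-field theory.—* We write the BdG amplitudes as $u,v=e^{\beta x}(h\pm f)/2$. The eigenvalue problem of Ref. [7] becomes

$$L_+f=\epsilon h,\qquad L_-h=\epsilon f,\qquad L_-=-\tfrac12\partial_x^2+U,\qquad L_+=L_-+2n .\tag{3}$$

With $w=-\psi'/\psi$ and $A=\partial_x+w$, we have the standard factorisation $L_-=\frac12A^\dagger A$. The variable $\chi=Ah$ removes the Goldstone mode and satisfies $K\chi=\epsilon^2\chi$, where

$$K=\tfrac12AL_+A^\dagger=D^2+AnA^\dagger,\qquad D=\tfrac12AA^\dagger=\tfrac12(-\partial_x^2+w^2+w').\tag{4}$$

Our first result is the identity (SM, Sec. B)

$$K=1+\beta^2n+(A-\beta)^\dagger n(A-\beta)+\tfrac32A^\dagger w'A+\tfrac14(A^\dagger)^2A^2 .\tag{5}$$

The ground state is log-concave, $w'\ge0$ (SM, Sec. A), so every term is non-negative. This form was suggested by McCann's displacement convexity [8], with $\chi/\psi$ as the displacement of the fluid.

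The nonzero BdG eigenvalues are therefore real. We denote them by $\pm\epsilon_k$, with $\epsilon_1\le\epsilon_2\le\dots$, and call $\epsilon_1$ the dipole frequency. Using $K\ge1+\beta^2n$ and the trial function $\chi=\psi$, we obtain for all $g>0$ and $\beta\ne0$

$$1<\epsilon_1^2\le1+2\beta^2\,\frac{\int n\psi^2dx}{\int\psi^2dx}.\tag{6}$$

At $\beta=0$, the same argument gives Kohn's result $\epsilon_1=1$.

*Quantum theory.—* The second-quantised BdG operator of Ref. [7] is similar to the operator at $\beta=0$. The two theories of that work thus correspond to Hermitian condensates with couplings $ge^{2\beta x}$ and $g$. Equation (6) shows that their dipole frequencies never coincide for $g>0$ and $\beta\neq0$, and the results below give the size of the difference. We take Eq. (1) as given and do not derive either theory from a microscopic model of gain and loss.

*NHSE manifestation.—* We define

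$$R_0=(3g/2)^{1/3},\qquad \gamma=\beta R_0^{-1/3},\qquad \beta_c=(3g)^{1/3},$$

where $R_0$ is the Hermitian TF radius. The spectrum is governed by three reference problems.

The first is

$$\tfrac12(1-y^2)(-G''+b^2G)=\Lambda G,\qquad G(\pm1)=0,\tag{7}$$

with eigenvalues $\Lambda_k(b)$, $k\ge1$. This equation was obtained formally in the supplement of Ref. [7]. The substitution $G=\sqrt{1-y^2}\,S$ turns it into the oblate spheroidal equation of order one, so that $2\Lambda_k(b)=\lambda_k^1(-b^2)$ in the notation of Ref. [9]. At $b=0$ it gives the familiar values $k(k+1)/2$ [10]. The expansion in Ref. [9], §30.9(ii), gives

$$\Lambda_k(b)=2\lceil k/2\rceil\,b+O(1),\qquad b\to\infty .\tag{8}$$

The second is the Painlevé II equation with drift,

$$-\tfrac12\varphi''+\gamma\varphi'+(\varphi^2-z)\varphi=0,\qquad \varphi(-\infty)=0,\qquad \lim_{z\to+\infty}\varphi^2/z=1,\tag{9}$$

whose fronts were constructed in Ref. [11]. Let $K_\gamma$ be the operator (4) built from its unique positive solution, with $n=\varphi^2$ and $w=\gamma-\varphi'/\varphi$. For $\gamma>0$, let $\Pi_k(\gamma)$ be the $k$th eigenvalue of $K_\gamma\oplus K_{-\gamma}$. The two summands describe the two edges of the cloud.

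The third is the harmonic oscillator on $(-\infty,Y)$ with a hard wall at $Y$. Let $E_0(Y)<E_1(Y)<\dots$ be its levels, and let $\Delta_k=E_k-E_0$. Then $\Delta_k(+\infty)=k$, $\Delta_k(0)=2k$, and

$$\Delta_k(Y)\simeq(\alpha_k-\alpha_0)(Y^2/2)^{1/3},\qquad Y\to-\infty,\tag{10}$$

where $\alpha_0\approx2.338$, $\alpha_1\approx4.088,\dots$ are the zeros of $\mathrm{Ai}(-z)$. Throughout, $\simeq$ means that the ratio tends to one, and $\asymp$ that it stays between positive constants.

To locate the wall, we introduce for $Y\le\beta$ the truncated parabola

$$n_Y(x)=\tfrac12(R_Y^2-x^2)\quad(Y<x<R_Y),\qquad R_Y^2=\beta^2+\min(Y,0)^2,$$

with $n_Y=0$ elsewhere. Its integral $\Gamma(Y)$ decreases strictly from $\infty$ to $0$. Hence there is a unique $X=X(g,\beta)$ with

$$\Gamma(X)=\tfrac16(R_X-X)^2(2R_X+X)=g .\tag{11}$$

Our main result is the following. *Fix $k\ge1$ and take any sequence of parameters with $g+\beta\to\infty$. Then*

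$$\begin{aligned}
&\text{(a)}\quad\epsilon_k^2\simeq\Lambda_k(\beta R_0) &&\text{if }\gamma\to0,\\
&\text{(b)}\quad\epsilon_k^2\simeq R_0^{4/3}\,\Pi_k(\gamma_*) &&\text{if }\gamma\to\gamma_*\in(0,\infty),\\
&\text{(c)}\quad\epsilon_k\simeq\Delta_k(X) &&\text{if }\gamma\to\infty .
\end{aligned}\tag{12}$$

*In case (c), moreover, $\int|n-n_X|\,dx=O(R_X^{5/3})$.*

Every such sequence has a subsequence of one of these types, so no regime is left out. For the dipole mode at large $g$, Eq. (12) gives:

| Gauge field | Dipole frequency $\epsilon_1$ |
|---|---|
| $\beta\lesssim g^{-1/3}$ | $\sqrt{\Lambda_1(\beta R_0)}$ |
| $g^{-1/3}\ll\beta\ll g^{1/9}$ | $\sqrt{2\beta R_0}$ |
| $\beta\sim g^{1/9}$ | $R_0^{2/3}\sqrt{\Pi_1(\gamma)}$ |
| $g^{1/9}\ll\beta\ll g^{1/3}$ | $2^{-1/3}(\alpha_1-\alpha_0)R_0^{2/3}\approx1.39\,R_0^{2/3}$ |
| $\beta/\beta_c$ fixed in $(0,1)$ | $(\alpha_1-\alpha_0)(X^2/2)^{1/3}$ |
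| $\beta=\beta_c+t$, $t$ fixed | $\Delta_1(2t)$, equal to $2$ at $t=0$ |
| $\beta-\beta_c\to\infty$ | $1$ |

At any fixed $\beta>0$, Eqs. (8) and (12a) give

$$\epsilon_{2j-1}\simeq\epsilon_{2j}\simeq\sqrt{2j\beta}\,(3g/2)^{1/6},\qquad g\to\infty .\tag{13}$$

The ratio of the breathing and dipole frequencies thus tends to $1$, whereas the second-quantised theory gives $\sqrt3$.

Hydrodynamics fails at $\beta\sim g^{1/9}$. This is much earlier than the limit $\beta\sim(3g)^{1/3}$ given in Ref. [7] for the TF density. Beyond this point the frequency reaches a plateau that is independent of $\beta$. Taken together, the three cases give $\sup_\beta\epsilon_1\asymp g^{2/9}$ as $g\to\infty$.

In case (c), the density jumps at $x=X$ on the scale of the cloud. Delayed fronts of this kind, including their Airy correction, are known for the Allen–Cahn equation with a parameter ramp [12]. Replacing a front by a Dirichlet wall is also familiar from Fisher–KPP theory [13]. Here the wall determines the excitation spectrum.

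The front moves through the cloud as $\beta$ increases. For $\beta\le\beta_c$, Eq. (11) gives $X=-(\varrho^2-\beta^2)/2\varrho$, where $\varrho$ is the positive root of $\varrho^3+3\beta^2\varrho=12g$. Since $\Gamma(Y)=\beta^3/3-\beta^2Y/2+O(\beta)$ for bounded $Y$, the front crosses the trap centre at $\beta_c$, with $X=2(\beta-\beta_c)+o(1)$. Once it has moved far past the centre, $\epsilon_k\to k$. In particular, at every fixed $g>0$ the dipole shift vanishes as $\beta\to\infty$, so it is never a monotonic measure of the field.

The front also limits the screening of the NHSE by repulsion. In case (c) with $\beta\le\beta_c$, the first moment of $n_X$ gives

$$\langle x\rangle=\frac{\beta^4}{8g}+o(1),\tag{14}$$

which is comparable to the size of the cloud when $\beta\sim\beta_c$.

*Conclusion.—* An imaginary gauge field always raises the mean-field dipole frequency of a repulsive condensate in a one-dimensional harmonic trap. At strong coupling, the frequency grows as $\sqrt\beta$, saturates at order $g^{2/9}$, and returns to the trap frequency across $\beta_c=(3g)^{1/3}$. The mean-field and second-quantised theories of Ref. [7] therefore differ by a parametrically large factor at intermediate fields, where the doublets of Eq. (13) offer a clear experimental test. Our results concern the linear modes of Eq. (1). We have not treated attractive interactions, finite amplitudes or noise. Noise may matter in case (c), where the frequencies are set by the dilute tail outside the front.

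---

# Supplemental Material

Positive constants $c$ and $C$ may depend on $k$ and, in Secs. C–E, on an upper bound for $\gamma$. Unlabelled norms are those of $L^2(\mathbb R)$.

## A. The ground state

*Existence and uniqueness.* For $\mu>1/2$, the functional

$$\int\Big[\tfrac12\psi'^2+(V-\mu)\psi^2+\tfrac g2e^{2\beta x}\psi^4\Big]dx$$

is coercive and has a negative infimum. It therefore has a positive minimiser, which solves Eq. (2) with $n=ge^{2\beta x}\psi^2$. For $\mu\le1/2$, testing Eq. (2) against $e^{-x^2/2}$ excludes positive solutions. Since $U\ge V-\mu$, any solution with $\Phi\in L^2$ has Gaussian decay, as do its derivatives.

Let $\psi_1,\psi_2$ be positive solutions with $\mu_1\le\mu_2$, and suppose that $\psi_1>\psi_2$ on a maximal interval. The Wronskian $\omega=\psi_1'\psi_2-\psi_1\psi_2'$ obeys $\omega'=2(U_1-U_2)\psi_1\psi_2>0$ there. However, $\omega\ge0$ at the left end and $\omega\le0$ at the right end, which is a contradiction. The solution is therefore unique and increases with $\mu$. By monotone convergence and uniqueness, it is continuous in $\mu$ and vanishes as $\mu\downarrow1/2$.

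Testing $L_-\ge0$ with $\cos(\pi x/2\sqrt\mu)$ on $|x|<\sqrt\mu$ gives $0\le\pi^2/8\mu-\mu/2+\mu^{-1/2}\int n$. Hence

$$\mu\le C\Big(1+\int n\Big)^{2/3}.\tag{S1}$$

Thus $\int\Phi^2$ increases from $0$ to $\infty$, and exactly one $\mu$ gives a normalised state.

*Log-concavity.* Put $q=w-\beta$, so that $n'=-2qn$. The function $F=\psi^2w'=\psi'^2-\psi\psi''$ vanishes at infinity and satisfies

$$F'=-2U'\psi^2,\qquad U''=1+(4q^2-2w')n .$$

Suppose that $F<0$ on a maximal interval. Then $U''\ge1$ there, so once $F'$ is negative it remains negative. Hence $F$ cannot return to zero at the right end, a contradiction. We conclude that $w'\ge0$.

*A priori bounds.* We define

$$R^2=2\mu+\beta^2,\qquad m=\tfrac12(R^2-x^2),\qquad W=(2\mu)^{1/6}>1,\qquad\kappa=\beta/W .$$

The Riccati equation $w'=w^2-2U$ gives

$$n=m+\beta q+\tfrac12q^2-\tfrac12w',\qquad 0<n\le\mu-V+\tfrac12w^2 .\tag{S2}$$

We use four facts.

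(i) We have $w^2>x^2-2\mu$. Thus $w$ increases from $-\infty$ to $\infty$ and has the sign of $x$ for $|x|\ge W^3$.

(ii) At the maximum of $n$ we have $q=0$, so $n\le R^2/2$. By (i), $q\operatorname{sgn}x\ge1$ for $|x|\ge R+1$. Hence $n\le\frac12R^2e^{-2(|x|-R-1)}$ there, and $g\le CR^3$.

(iii) We have $|w|<5R$ for $|x|\le2R$. Indeed, $2U\le10R^2$ on $|x|\le3R$, so $|w|\ge5R$ would give $w'\ge w^2/2$ and a pole within a distance $2/(5R)$.

(iv) On any interval $J$, $\sup_JU\ge-\pi^2/(2|J|^2)$, because $L_-\ge0$.

*Edge estimate.* Suppose that $n'\ge\nu n$ on $(-\infty,x_0]$, with $\nu\ge W$ and $|w(x_0)|\le C\nu$. Then

$$M:=\mu-\min_{x\le x_0}V\le CW^2 .\tag{S3}$$

To prove this, assume $M>0$ and set $\bar x=\min(x_0,0)$, so that $|\bar x|\le W^3$. On $J=[\bar x-2/W,\bar x-1/W]$ we have $V-\mu\le-M+4W^2$. By Eq. (S2), we also have there

$$n\le e^{-\nu/W}(M+C\nu^2)\le M/e+CW^2 .$$

Fact (iv) now gives Eq. (S3). The mirror-image statement holds by the same argument.

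## B. The Bogoliubov operator

The potential $V$ grows and $n$ is a Schwartz function. The BdG operator therefore has discrete spectrum, and the standard Agmon estimate shows that its eigenfunctions decay faster than any exponential. The gauge factor $e^{\beta x}$ consequently preserves the spectrum.

For $\epsilon\ne0$, Eq. (3) gives $f=A^\dagger\chi/2\epsilon$ and $h=L_+f/\epsilon$, which establishes the correspondence with $K$. The form domain of $K$ is the domain of $D$, and $C_c^\infty$ is a form core.

To derive Eq. (5), write $p=w'$. We use

$$AA^\dagger=A^\dagger A+2p,\qquad Ap=pA+p',\qquad pA^\dagger=A^\dagger p+p' .$$

Then $D=L_-+p$, and

$$L_-^2=\tfrac14(A^\dagger)^2A^2+\tfrac12A^\dagger pA,\qquad L_-p+pL_-=A^\dagger pA+wp'-\tfrac12p'' .$$

Differentiating $p=w^2-2U$ twice gives $p^2+wp'-p''/2=U''$, so

$$D^2=\tfrac14(A^\dagger)^2A^2+\tfrac32A^\dagger pA+1+n'' .$$

Next, $AnA^\dagger=A^\dagger nA+2(nw)'$. The relation $n'+2nw=2\beta n$ gives $n''+2(nw)'=2\beta n'$, and also

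$$(A-\beta)^\dagger n(A-\beta)=A^\dagger nA+2\beta n'-\beta^2n .$$

Combining these expressions proves Eq. (5).

We need two further formulas. First, with $G=\sqrt n\,\chi$ we have $\sqrt n\,A^\dagger\chi=\beta G-G'$. Therefore

$$\langle\chi,K\chi\rangle=\|D\chi\|^2+Q[G],\qquad Q[G]=\int(G'^2+\beta^2G^2)\,dx,\tag{S4}$$

$$\sqrt n\,D\chi=-\tfrac12G''-qG'+(\tfrac12\beta^2+\beta q)G .\tag{S5}$$

Second, set $\epsilon_0=0$. The numbers $\epsilon_k^2$ are the eigenvalues both of $L_-^{1/2}L_+L_-^{1/2}\ge L_-^2$ and of $L_+^{1/2}L_-L_+^{1/2}\le L_+^2$. Denoting ordered eigenvalues by $\lambda_0\le\lambda_1\le\dots$, the min–max principle gives

$$\lambda_k(L_-)\le\epsilon_k\le\lambda_k(L_+).\tag{S6}$$

## C. The density for bounded $\gamma$

In cases (a) and (b), $g\to\infty$. The bound $g\le CR^3$ implies $W\ge cg^{1/9}$. Hence $W\to\infty$, $\kappa$ is bounded, and $R=W^3+O(1/W)$.

Define $x_\pm$ by $w(x_-)=-W$ and $q(x_+)=W$, and let $I=[x_-,x_+]$. Fact (i) and Eq. (S3), with $\nu=2W$, give $x_\pm=\pm R+O(1/W)$. Outside $I$,

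$$|w|\ge W,\qquad n\le CW^2e^{-2W\operatorname{dist}(x,I)} .\tag{S7}$$

On $I$ we have $|q|\le CW$ and $\int_Iw'\le CW$. Average the first relation in Eq. (S2) over a subinterval of length $\eta/W$ containing $x$, with $0<\eta\le1$. Over this subinterval, $n$ changes by a factor $e^{O(\eta)}$ and $m$ by $O(W^2)$. Thus $n=m+O(\eta|m|+W^2/\eta)$, and optimising $\eta$ yields

$$n=m+O\big(W\sqrt{|m|+W^2}\big)\quad\text{on }I .\tag{S8}$$

Integration gives $g\simeq\frac23R^3$. Consequently $R\simeq R_0$ and $\kappa=\gamma(1+o(1))$.

## D. Hydrodynamic regime: case (a)

Put $b=\beta R$, $\sigma=\sqrt{1+b}$ and $\ell=R/\sigma^2$. Since $\kappa\to0$, we have $\sigma/W^2\to0$ and $W\ell\to\infty$.

The number $\Lambda_k(b)$ is the $k$th min–max value of $Q[G]/\int G^2m^{-1}$ on $H_0^1(-R,R)$. It follows that $\Lambda_k(b)\le\Lambda_k(tb)\le t^2\Lambda_k(b)$ for $t\ge1$, so we may use $R$ in place of $R_0$. By continuity and Eq. (8), $\Lambda_k(b)\asymp\sigma^2$.

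*Upper bound.* Along a subsequence, $b$ either converges or tends to infinity. We choose a $k$-dimensional trial space in each case.

- If $b$ converges, we approximate the first $k$ limiting eigenfunctions of Eq. (7) by fixed functions in $C_c^\infty(-1,1)$.
- If $b\to\infty$, then $m\simeq Rs$ at a distance $s\sim1/\beta$ from either edge. The Coulomb problem $-G''+\beta^2G=\Lambda G/(Rs)$ on $s>0$ has eigenvalues $2jb$, $j\ge1$. At both edges, we approximate its eigenfunctions by fixed functions of $\beta s$ in $C_c^\infty(0,\infty)$.

In both cases, using Eq. (8) in the second, the largest quotient on the trial space is within an arbitrarily small relative error of $\Lambda_k(b)$.

On the supports, $m\asymp R\ell\gg W^2$, so Eq. (S8) gives $n\simeq m$. The same holds on neighbourhoods of size $c\ell$, and concavity of $\ln n$ then gives $|q|\le C/\ell$. Since also $\beta\le1/\ell$, Eq. (S5) yields, for $\chi=G/\sqrt n$,

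$$\|D\chi\|\le C\ell^{-2}\|\chi\|=o(\sigma)\|\chi\| .$$

By Eq. (S4), $\epsilon_k^2\le(1+o(1))\Lambda_k(b)$.

*Lower bound.* Let $\chi$ be normalised and lie in the span of the first $k$ eigenfunctions of $K$. Then $\|D\chi\|\le\epsilon_k\le C\sigma$. Because $w'\ge0$,

$$\int(\chi'^2+w^2\chi^2)\le2\langle\chi,D\chi\rangle\le C\sigma .$$

Fix a large number $S$ and put $a=R-S/W$. By Eq. (S7), the integral of $\chi^2$ outside $I$ is at most $C\sigma/W^2$. Hence there is a point within $1/W$ of each end of $I$ at which $\chi^2\le C\sigma/W$. Using $|\chi(x)-\chi(y)|^2\le C\sigma|x-y|$, we obtain

$$\int_{|x|>a}\chi^2\le C_S\frac{\sigma}{W^2},\qquad G(\pm a)^2\le C_S\,\sigma W .$$

On $[-a,a]$, let $\tau_\pm$ equal $1$ at $\pm a$, fall linearly to zero over a length $\ell/2$, and vanish thereafter. Define

$$\delta G=G(a)\tau_++G(-a)\tau_- ,$$

and extend $\tilde G=G-\delta G$ by zero outside $[-a,a]$. With integrals taken over $[-a,a]$,

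$$Q[\delta G]\le C_S\frac{\sigma W}{\ell}=o(\sigma^2),\qquad\int\frac{\delta G^2}{m}\le C_S\frac{\sigma}{W^2}\ln\frac{W^4}{\sigma^2}=o(1).$$

On the same interval, Eq. (S8) gives $n=m\,[1+O(S^{-1/2})]$. Therefore

$$Q[\tilde G]\le(\epsilon_k+o(\sigma))^2,\qquad\int\tilde G^2m^{-1}\ge1-CS^{-1/2}-o(1).$$

The map $\chi\mapsto\tilde G$ is thus linear and injective into $H_0^1(-R,R)$. Applying min–max and then letting $S\to\infty$ gives $\epsilon_k^2\ge(1-o(1))\Lambda_k(b)$. This proves Eq. (12a).

## E. Crossover: case (b)

Use the coordinates $z=W(R\pm x)$ at the two edges, and set $\varphi=\sqrt n/W$. The stationary equation is

$$-\tfrac12\Phi''+\beta\Phi'+(n-m)\Phi=0,$$

and $m/W^2\to z$ locally. By Eqs. (S7) and (S8) and interior estimates, subsequences of $\varphi$ converge locally with all derivatives. The limits are positive solutions of Eq. (9), with drift $\gamma_*$ at the left edge and $-\gamma_*$ at the right edge.

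These solutions are unique. For two solutions with the same drift $\gamma$, the functions $\psi_i=e^{-\gamma z}\varphi_i$ obey $\psi_i''=2(\gamma^2/2+\varphi_i^2-z)\psi_i$, and so decay superexponentially at $-\infty$. On a maximal interval where $\varphi_1>\varphi_2$, their Wronskian starts non-negative and increases. The ratio $\varphi_1/\varphi_2$ then increases and cannot return to $1$, even at $+\infty$, which is a contradiction.

Thus the coefficients of $W^{-4}K$ converge locally to those of $K_{\pm\gamma_*}$. We define these operators by the form (S4), on the functions $\chi\in H^1$ for which it is finite. The limits inherit the bounds $w'\ge0$ and $w^2\ge\gamma_*^2-2z$. The form therefore controls $\int(\chi'^2+|z|\chi^2)$, and the spectrum is discrete.

Compactly supported smooth functions form a core. Indeed, for a smooth cutoff $\zeta$,

$$D(\zeta\chi)-\zeta D\chi=-\zeta'\chi'-\tfrac12\zeta''\chi,$$

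which vanishes as the cutoff is removed. Using such trial functions gives $\limsup W^{-4}\epsilon_k^2\le\Pi_k(\gamma_*)$.

Conversely, each of the first $k$ normalised eigenfunctions of $K$ satisfies

$$\beta^2\int n\chi^2\le CW^4,\qquad\int w^2\chi^2\le CW^2 .$$

By Eq. (S8), the first bound limits its weight in the region $m\ge ZW^2$ to $C/Z$, for large $Z$. Since $w^2\ge-2m$, the second does the same for $m\le-ZW^2$. In the two remaining windows, the bound on $\|D\chi\|$ gives local $H^2$ bounds in $z$.

Along a subsequence, the rescaled eigenfunctions therefore converge to an orthonormal set in $L^2\oplus L^2$. Weak lower semicontinuity of the form (S4) and min–max give $\liminf W^{-4}\epsilon_k^2\ge\Pi_k(\gamma_*)$. Since $W^4\simeq R_0^{4/3}$, this proves Eq. (12b).

## F. Hard-wall regime: case (c)

Here $\beta\to\infty$, and Eq. (S1) gives $\kappa\to\infty$.

*The oscillator with a wall.* For a normalised eigenfunction $\phi$ with energy $E_k(Y)$, Hadamard's formula and integration by parts give

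$$-\frac{dE_k}{dY}=\tfrac12\phi'(Y)^2=-\int x\phi^2dx\le\sqrt{2E_k}.$$

Thus $\sqrt{2E_k}$ is $1$-Lipschitz.

For $Y\to-\infty$, the substitution $x=Y-(2|Y|)^{-1/3}s$ turns the Hamiltonian into

$$\tfrac12Y^2+(Y^2/2)^{1/3}\big[-\partial_s^2+s+O(|Y|^{-4/3})s^2\big],\qquad s>0,$$

which gives Eq. (10). The levels are simple and continuous in $Y$. Together with the two limits $Y\to\pm\infty$, this shows that $\Delta_k\asymp E_0^{1/3}$ on $\mathbb R$ and that $\ln\Delta_k$ is uniformly continuous.

*The front as a wall.* Define $x_f$ by $w(x_f)=\beta/2$. By fact (i), $-W^3<x_f<R$. To the left of $x_f$ we have $n'\ge\beta n$. Equations (S2) and (S3) therefore give

$$0\le M=\mu-\min_{x\le x_f}V\le CW^2,\qquad n\le\beta^2e^{-\beta(x_f-x)}\quad(x\le x_f).\tag{S9}$$

Put $d=\sqrt\kappa/\beta$ and $\delta=W^2/\sqrt\kappa$. For $x\le x_f-d$ we have $n\le W^2\kappa^2e^{-\sqrt\kappa}\le C\delta$. Trial functions supported in this region give

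$$\mu+\lambda_k(L_+)\le E_k(x_f-d)+C\delta .\tag{S10}$$

For the opposite bound, assume that $\lambda=\lambda_k(L_-)\le CW^2$. Let $h$ be normalised and lie in the span of the first $k+1$ eigenfunctions of $L_-$. We integrate by parts to the right of $x_f$ and use $U\ge-M$ to the left. This gives

$$\lambda+M\ge\tfrac14\beta\,h(x_f)^2+\tfrac12\int_{x_f}^\infty(Ah)^2 .$$

Since $w\ge\beta/2$ on the right, the tail weight $T=\int_{x_f}^\infty h^2$ satisfies

$$\beta T\le h(x_f)^2+2\int_{x_f}^\infty h\,Ah .$$

The Cauchy–Schwarz inequality then yields $T\le8(\lambda+M)/\beta^2\le C\kappa^{-2}$.

Let $\zeta$ fall linearly from $1$ at $x_f$ to $0$ at $x_f+d$, and be constant elsewhere. Then

$$\|\zeta h\|^2\ge1-C\kappa^{-2},\qquad\|A(\zeta h)\|\le\sqrt{2\lambda}+\sqrt T/d\le\sqrt{2\lambda}+CW\kappa^{-1/2}.$$

Using $n\ge0$ and min–max, we find

$$E_k(x_f+d)\le\mu+\lambda_k(L_-)+C\delta .\tag{S11}$$

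For $k=0$ the assumption holds, because $\lambda_0(L_-)=0$. Equations (S6), (S10) and (S11), together with the Lipschitz bound and $W^3d=\delta$, give $\mu=E_0(x_f)+O(\delta)$. It follows that $\Delta_k(x_f)\asymp W^2$ and $E_k(x_f\pm d)=E_k(x_f)+O(\delta)$.

Equation (S10) now verifies the assumption for every fixed $k$. By Eq. (S6),

$$\epsilon_k=\Delta_k(x_f)\,\big[1+O(\kappa^{-1/2})\big].\tag{S12}$$

*The density.* Let $\theta$ be the step function. We claim that, for a suitable point $x_1$,

$$\int|n-m_+\theta(x-x_1)|\,dx\le CR\ln R,\qquad m_+=\max(m,0).\tag{S13}$$

If $n<1$ everywhere, we take $x_1=R$ and use fact (ii). Otherwise, log-concavity shows that $\{n\ge1\}$ is an interval $[x_1,x_2]$. By fact (ii), it lies in $[-2R,2R]$, and the integral of $n$ outside it is $O(R)$.

On this interval, $\int|q|=\ln\max n\le2\ln R$. Fact (iii) gives $|q|\le CR$ and $\int w'\le CR$. Equation (S2) then gives

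$$\int_{x_1}^{x_2}|n-m|\le CR\ln R .$$

For $x>x_2$ we have $q\ge0$ and $n<1$, so $q'\ge q^2+2m-2$. If $x_2<R-2$, this would force a pole in $[R-2,R-1]$. Hence $\int_{x_2}^\infty m_+\le CR$, and Eq. (S13) follows.

By Eq. (S9), $x_1\ge x_f-2\beta^{-1}\ln\beta$. We now distinguish two cases.

*Case $x_f\le\beta/5$.* On $[x_f,x_f+4/\beta]$ we have $V-\mu\le\beta^2/40$ and $n\le e^4n(x_f)$. If $e^4n(x_f)\le\beta^2/40$, then $w'\ge w^2/2$ on this interval. Since $w(x_f)=\beta/2$, this would force a pole. Therefore $n(x_f)\ge c\beta^2$ and $x_1\le x_f$.

By Eq. (S9), $\int_{x_1}^{x_f}m_+\le C\beta\ln\beta$, and $R^2-R_{x_f}^2=2M\le CR^{2/3}$. Equation (S13) thus gives

$$\int|n-n_{x_f}|\le CR^{5/3},\qquad|\Gamma(x_f)-g|\le CR^{5/3}.$$

The slope $-\Gamma'(Y)$ equals $(R_Y-Y)^2/2$ for $Y\le0$ and $(\beta^2-Y^2)/2$ for $Y\ge0$. It exceeds $cR^2$ within unit distance of $x_f$. Hence $|X-x_f|\le CR^{-1/3}$, and $\Delta_k(X)\simeq\Delta_k(x_f)$.

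*Case $x_f>\beta/5$.* Now $M=\mu=W^6/2$, so Eq. (S9) shows that $W$ is bounded and $R^2=\beta^2+O(1)$. Put $Y=\min(x_1,\beta)\ge\beta/6$. Equation (S13) gives $\int|n-n_Y|\le C\beta\ln\beta$. Thus $g<\Gamma(\beta/7)$, that is, $X>\beta/7$. Both $\Delta_k(X)$ and $\Delta_k(x_f)$ then tend to $k$.

In either case, Eq. (S12) proves Eq. (12c).

Finally, take $Y=x_f$ in the first case and $Y$ as above in the second. The profiles $n_Y$ are pointwise ordered in $Y$, so

$$\int|n_Y-n_X|=|\Gamma(Y)-g|\le\int|n-n_Y| .$$

Since $R\asymp R_X$, this gives $\int|n-n_X|=O(R_X^{5/3})$.

For $\beta\le\beta_c$, we have $g\asymp R^3$ and $\int xn_X\,dx=\beta^4/8$. The tails beyond $|x|=2R$ are exponentially small by fact (ii). Equation (14) follows, with an error $O(R^{-1/3})$.
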